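\documentclass[graybox]{svmult}
\usepackage{amsmath,amssymb,tabularx,enumitem}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bits}{\{0,1\}}

\begin{document}

\title*{Model Theft in Partitioned Quantum Machine Learning: Tight Leakage Bounds for Attacks and Defenses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\abstract{Quantum Machine Learning (QML) models usually run on cloud hardware that their owner does not control. One defense against theft divides the model among $k$ isolated providers, but its security has been assessed by heuristic scores. This chapter determines the best guarantee that a black-box defense of this kind can offer. We exhibit a generative model with $m$ secret parameter bits and a public backbone, modeled as a random oracle. In every protocol of cost at most $2^{m/20}$ by which a classical owner samples from this model on unentangled providers, a random coalition of $d$ providers has leakage at least $d/k-2^{-\Omega(m)}$. Sending the whole model to one random provider is therefore optimal. Against a polynomial-time protocol, a single provider also recovers all $m$ bits in polynomial time with inverse-polynomial probability. In contrast, two entangled providers run the same model in one round with no leakage, and the entanglement needed is $m$ qubits up to logarithmic factors. A classifier version gives a classical oracle relative to which a language in BQP can be delegated blindly to two entangled providers, but not to any polynomial number of unentangled ones. This answers, in the oracle setting, an open question on multi-server blind quantum computation.}

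\section{Introduction}

Running a trained QML model in the cloud shows its circuit to the operator of the hardware. The survey \cite{survey} catalogs the resulting attacks and the defenses proposed against them, and it closes by asking for formal guarantees. This chapter supplies matching upper and lower bounds for one of those defenses, the distribution of a model over several providers. The lower bounds allow any number of rounds and any classical processing by the owner, and they need no computational assumption.

\subsection{Vulnerabilities in the distributed execution of QML}

The QuMoS framework \cite{qumos} splits a model into blocks, runs them on different providers, and passes classical measurement results between them. Its security score, SecMec, compares the accuracy of each provider's fragment with that of the full model. The score does not bound what a provider can infer from the jobs it receives. Circuit cutting, random choice of backend \cite{hvip} and decoy jobs \cite{survey} enlarge the design space, and inference attacks have been studied for particular pipelines \cite{postcut}. This leaves open how well the best combination of these tools could do.

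The strongest formal results come from blind quantum computation. A classical client can hide any quantum circuit from two non-communicating servers that share entanglement \cite{bfk,ruv}. With one server, perfectly blind delegation of BQP would put BQP inside NP/poly \cite{afk,acgk}. The authors in \cite{acgk} gave an oracle ruling out such protocols for each fixed polynomial bound on the communication, and \cite[Corollary 31]{aik} gave an oracle with $\mathrm{BQP}\not\subset\mathrm{NP/poly}$. Constant-round oblivious state preparation, a building block for single-server delegation, is impossible from a quantum random oracle \cite{knvy}. Servers that communicate freely are equivalent to one server \cite{sano}.

Partitioning falls in the remaining case, where the servers neither communicate nor share entanglement. The review \cite{fitz} lists this case as open. The NP/poly argument does not extend to it, because that argument never uses the efficiency of the server, while $m+1$ unbounded servers can blindly evaluate every Boolean function of $m$ bits \cite{bf}.

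\subsection{How much can partitioning hide?}

We treat the public part of the model as a black box and obtain the following results.
\begin{itemize}[label={--}]
\item \textbf{Optimal Leakage:} With $k$ unentangled providers, the smallest achievable leakage to coalitions of size $d$ is $d/k$, up to an exponentially small term (Theorem~\ref{thm:gen} and Sect.~\ref{sec:route}).
\item \textbf{Efficient Theft:} Some provider obtains the entire secret, with inverse-polynomial probability, by measuring two of its own calls to the backbone (Theorem~\ref{thm:gen}).
\item \textbf{Classifiers:} For a decision problem, the providers' leakages add up to at least the owner's advantage over guessing, up to a negligible term (Theorem~\ref{thm:class} and Corollary~\ref{cor:oracle}).
\item \textbf{Entanglement Cost:} For an $m$-bit secret, $O(m\log^2m)$ shared qubits remove all leakage, and $m-O(\log m)$ are necessary (Theorem~\ref{thm:ent}).
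\end{itemize}
An oracle whose useful queries spell out the secret would defeat entangled providers too. Our models are easy to hide with entanglement, so the bounds isolate what is lost without it.

The proof builds on known tools. Its hybrid argument is a second-order form of the one in \cite{bbbv}, and measuring a random query follows the one-way-to-hiding method \cite{unruh}. The norm sketch is from \cite{ams}. The generator is based on distributed Fourier sampling \cite{bct,montanaro}, scored by heavy outputs as in \cite{aaronson}. Lemma~\ref{lem:comm} adapts the Fourier-analytic communication bounds of \cite{grt,grz}, and communication bounds were used for oracle separations in \cite{aw}. The new step is a simulation: the runs of a many-provider quantum protocol that expose the secret to no provider can be reproduced by two classical players with little communication.

\section{Attack models}

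A limit on all partitioning schemes needs attacks that make no assumption about how the work is divided. We fix two target models and a general notion of deployment, and then describe attacks that apply to every such deployment (Table~\ref{tab:attacks}).

\begin{table}[ht]
\centering
\caption{Attacks on an accurate polynomial-cost deployment over $k$ unentangled providers}
\label{tab:attacks}
\begin{tabularx}{\textwidth}{|l|X|l|X|l|}
\hline
\textbf{Threat} & \textbf{Attacker} & \textbf{Target} & \textbf{Outcome} & \textbf{Result}\\
\hline
Passive & $d$ random providers; honest; unbounded analysis & Generator & Leakage about $d/k$ or more & Theorem~\ref{thm:gen}(b)\\
\hline
Active & One provider; efficient & Generator & Whole secret with inverse-polynomial probability & Theorem~\ref{thm:gen}(c)\\
\hline
Passive & Each provider alone; unbounded analysis & Classifier & Total leakage about the advantage or more & Theorem~\ref{thm:class}\\
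\hline
\end{tabularx}
\end{table}

\subsection{Taxonomy of the targets and deployments}

Let $m,n\ge1$, $N=2^n$ and $L=7m$. The \emph{backbone} $h$ is a public table of independent uniform signs. It has two \emph{blocks} $h_{0,u},h_{1,u}\in\{\pm1\}^{[L]\times\bits^n}$ for each $u\in\bits^m$. A quantum query multiplies an address by its sign, controlled on a qubit. The owner's secret is $\theta\in\bits^m$. For blocks $f,g$ and $z=(z_1,\dots,z_L)\in(\bits^n)^L$, put
\[
Z_j=\frac1{\sqrt N}\sum_{y\in\bits^n}(-1)^{y\cdot z_j}f(j,y)g(j,y),\qquad W(f,g,z)=\prod_{j=1}^LZ_j^2 .
\]
Call $(u,z)$ a \emph{witness} for $\theta$ if $W(h_{0,u},h_{1,u\oplus\theta},z)\ge4^m$. Call $z$ \emph{heavy} for $\theta$ if $(u,z)$ is a witness for some $u$.

\begin{itemize}[label={--}]
\item \textbf{Generator:} The model $G_\theta$ draws a uniform latent vector $u$ and runs $L$ sub-generators of $n$ qubits each. Starting from $|0^n\rangle$, the $j$th applies Hadamard gates, the phase layers $h_{0,u}(j,\cdot)$ and $h_{1,u\oplus\theta}(j,\cdot)$, and Hadamard gates again, and measures $z_j$. The secret thus acts as one layer of rotations by $0$ or $\pi$ on the latent register. Given $u$, the output $z$ has probability $N^{-L}W$.

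\item \textbf{Classifier:} Let $\lambda:\bits^m\to\{\pm1\}$ be uniformly random. Add a public readout oracle $R$, where $R(x,u,z)=\lambda(x)$ if $(u,z)$ is a witness for $x$, and $R(x,u,z)=1$ otherwise. The task is to compute $\lambda(\theta)$. The model runs $G_\theta$ and returns $R(\theta,u,z)$.
\end{itemize}

For fixed $z$ and uniform $f,g$, the $Z_j$ are independent and $\Ex|Z_j|=\sqrt N\binom N{N/2}2^{-N}\le\sqrt{2/\pi}$. Since $W\le2^m\sqrt W$ whenever $W<4^m$, averaging over $h$ gives
\begin{equation}\label{eq:complete}
\Pr[\text{the pair $(u,z)$ drawn by $G_\theta$ is not a witness}]\le2^m(2/\pi)^{7m/2}\le2^{-m}.
\end{equation}

\begin{itemize}[label={--}]
\item \textbf{Deployment:} The owner is classical, with private coins and unlimited computation, and takes at most $S$ steps. A step is a classical oracle query or an \emph{exchange} with an adaptively chosen provider. In an exchange the owner sends a bit $a$, the provider performs any quantum computation with $T$ queries on its finite-dimensional memory, and it returns a bit $b$. Memories persist between exchanges, so messages of any length can be sent. The $k$ providers start in a product state and talk only to the owner. We put $Q=ST$ and call $Q$ the \emph{cost}. By padding, we assume that $k,m\le S$, that $T\ge2$, and that each exchange opens with an idle query.

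\item \textbf{Leakage:} The \emph{view} $V_i$ is the list of provider $i$'s exchanges in an honest run, and $V_I=(V_i)_{i\in I}$. The output stays with the owner. For a fixed oracle, $\delta_I$ is the total variation distance between $(\theta,V_I)$ and $(\theta',V_I)$, where $\theta$ is the uniform secret and $\theta'$ is an independent copy. We write $\delta_i$ for $\delta_{\{i\}}$. Blindness in the usual sense, with error $\varepsilon$, implies $\delta_i\le\varepsilon$.
\end{itemize}

Block partitioning, circuit cutting, random routing, decoy jobs and locking with an owner-held key are all deployments in this sense, provided they call the backbone as a subroutine. Any further oracle independent of $(h,\lambda)$ can be fixed and absorbed into the parties' programs.

\begin{theorem}\label{thm:gen}
There is an absolute constant $\kappa>0$ with the following property. Consider a deployment with oracle $h$ and $S\le\kappa N^{1/10}$. Let $\sigma$ be the probability, for uniform $\theta$ and $h$, that the owner outputs a string heavy for $\theta$. Put $\Lambda=14400\,S^3Q^4$.
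\begin{enumerate}[label=(\alph*)]
\item Each provider can compute from $(V_i,h)$ a list $\cL_i\subseteq\bits^m$ with $\Ex|\cL_i|\le\Lambda$ for all $\theta$ and $h$. For every $\theta$,
\[
\Pr\Big[\text{the output is heavy for $\theta$ and }\theta\notin\textstyle\bigcup_i\cL_i\Big]\le5\cdot2^{-m}.
\]
\item For a uniformly random set $I$ of $d$ providers,
\[
\Ex_{I,h}\,\delta_I\ \ge\ \frac dk\,\sigma-(d\Lambda+5)2^{-m}.
\]
\item Some provider, deviating alone, outputs $\theta$ with probability at least $(\sigma-5\cdot2^{-m})/(k\Lambda)$. Its attack adds two queries and polynomial overhead to its honest program.
\end{enumerate}
\end{theorem}

By \eqref{eq:complete}, a deployment that samples from $G_\theta$ within total variation distance $\varepsilon$ has $\sigma\ge1-\varepsilon-2^{-m}$. For $n=m$ large and $Q\le2^{m/20}$, the hypothesis holds and the error term in (b) is $O(2^{-m/2})$. The next three subsections prove the theorem.

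\subsection{Extracting the secret from a provider's queries}

Purify the honest program of provider $i$. For a possible view $v$, let $\phi_v$ be the unnormalized state left when the provider receives the bits listed in $v$ and its measurements give the replies listed in $v$. Put $p_v=\|\phi_v\|^2$, and write $vab$ for $v$ followed by one exchange. Then $p_\emptyset=1$ and $p_{va0}+p_{va1}=p_v$. Because the providers are unentangled, the reply to $a$ is $b$ with probability $p_{vab}/p_v$, whatever else has happened in the run.

Fix $\theta$ and $h$. Let $w(v)$ be the probability that the owner, working with the other providers and fed the replies in $v$, sends provider $i$ the bits in $v$. Then $V_i$ begins with $v$ with probability $w(v)p_v$. The weight $w(vab)$ does not depend on $b$, and its sum over $a$ is at most $w(v)$. These weights are unchanged if provider $i$ deviates. Its side of the interaction can therefore be written as
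\begin{equation}\label{eq:process}
\Phi_{t+1}=K_tO\Phi_t\quad(0\le t<Q),\qquad \Phi_{rT}=\bigoplus_{|v|=r}\sqrt{w(v)}\,\phi_v .
\end{equation}
Here $O$ is the query operator and $|v|$ counts exchanges. Each $K_t$ is a contraction that does not involve provider $i$'s queries. It comprises the gates between two queries and, where appropriate, the reception of $a$ with amplitude $\sqrt{w(vab)/w(v)}$ or the recording of $b$.

For a block label $\alpha$, let $\Pi_\alpha$ project onto the active queries to those addresses of $\alpha$ whose sign is $-1$. Thus $O=I-2\sum_\alpha\Pi_\alpha$. To \emph{erase} a block is to replace its signs by $+1$, which gives the operators $O^\alpha=O+2\Pi_\alpha$ and $O^{\alpha\beta}=O+2\Pi_\alpha+2\Pi_\beta$. A superscript on $\phi$ or $\Phi$ means that provider $i$ uses the erased operator throughout, with the weights $w$ unchanged. For $x,u\in\bits^m$, set $\alpha=(0,u)$, $\beta=(1,u\oplus x)$ and
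\[
c_v^{x,u}=\phi_v-\phi_v^\alpha-\phi_v^\beta+\phi_v^{\alpha\beta}.
\]
This vector measures how far the state depends on the two blocks jointly. Put $\gamma=1/(30S)$.

\begin{itemize}[label={--}]
\item \textbf{Passive Attack:} The provider puts $x$ in $\cL_i$ if some prefix $vab$ of its view has
\begin{equation}\label{eq:score}
\sum_u\left(\frac{\|c^{x,u}_{vab}\|^2}{p_{vab}}+\frac{\|c^{x,u}_{va0}\|^2+\|c^{x,u}_{va1}\|^2}{p_v}\right)>\gamma^2 .
\end{equation}
The list depends only on $h$, the view and the provider's own program. It can only grow as the view is extended.

\item \textbf{Active Attack:} The provider picks a uniform pair of times $0\le s<t<Q$. Before query $s$ it measures the projectors $\Pi_\alpha$, giving up on the complementary outcome. To do so it measures the eigenvalue of $O$ with one controlled query, and then the block label. It continues with the observed block erased and repeats the measurement before query $t$. If the two labels are $(0,u)$ and $(1,u')$, in either order, it outputs $u\oplus u'$.
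\end{itemize}

\begin{lemma}\label{lem:list}
Fix $\theta$ and $h$, and let $q_i(x)$ be the probability that the active attack of provider $i$ outputs $x$. In an honest run, $\Pr[x\in\cL_i]\le\Lambda q_i(x)$ for every $x$. In particular, $\Ex|\cL_i|\le\Lambda$.
\end{lemma}

\begin{proof}
Fix $x$ and $u$, with $\alpha,\beta$ as above. Put $A_t^\alpha=\Phi_t^\alpha-\Phi_t$ and $C_t^u=\Phi_t-\Phi_t^\alpha-\Phi_t^\beta+\Phi_t^{\alpha\beta}$. Both vanish at $t=0$, and \eqref{eq:process} gives
\begin{align*}
A^\alpha_{t+1}&=K_t\big(O^\alpha A^\alpha_t+2\Pi_\alpha\Phi_t\big),\\
C^u_{t+1}&=K_t\big(O^{\alpha\beta}C^u_t+2\Pi_\beta A_t^\alpha+2\Pi_\alpha A_t^\beta\big).
\end{align*}
Since $O^\alpha\Pi_\alpha=\Pi_\alpha$, the first recursion unrolls to
\[
A_t^\alpha=2\sum_{s<t}X^\alpha_{s,t},\qquad X^\alpha_{s,t}=K_{t-1}O^\alpha\cdots K_sO^\alpha\,\Pi_\alpha\Phi_s .
\]
The second recursion then shows that, for every $r\le S$,
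\begin{equation}\label{eq:unroll}
\|C^u_{rT}\|\le4\sum_{0\le s<t<Q}\big(\|\Pi_\beta X^\alpha_{s,t}\|+\|\Pi_\alpha X^\beta_{s,t}\|\big).
\end{equation}
With times $(s,t)$, the active attack observes $\alpha$ and then $\beta$ with probability $\|\Pi_\beta X^\alpha_{s,t}\|^2$. Hence the squares of the $2\binom Q2$ norms on the right of \eqref{eq:unroll}, summed also over $u$, add up to $\binom Q2q_i(x)$. By the Cauchy--Schwarz inequality,
\[
\sum_u\sum_{|v|=r}w(v)\|c_v^{x,u}\|^2=\sum_u\|C^u_{rT}\|^2\le32\binom Q2^2q_i(x)\le8Q^4q_i(x).
\]
Now consider the left side of \eqref{eq:score} at the $r$th exchange, counting it as zero if there is no such exchange. The prefix $vab$ occurs with probability $w(vab)p_{vab}$, and $v$ followed by $a$ occurs with probability $w(vab)p_v$. These factors cancel the two denominators, so the expectation is at most $16Q^4q_i(x)$. Markov's inequality and a union bound over $r$ give $\Pr[x\in\cL_i]\le16SQ^4\gamma^{-2}q_i(x)=\Lambda q_i(x)$. Finally, $\sum_xq_i(x)\le1$.
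\end{proof}

\subsection{Simulating the runs that escape the attack}

A \emph{run} consists of the owner's coins and all the answers and replies it receives. Call a run \emph{quiet} if $\theta\notin\cL_i$ and $p_{V_i}\ge16^{-S}$ for every $i$. A provider has at most $2\cdot4^S$ possible views, and a view $v$ has probability at most $p_v$. Therefore
\begin{equation}\label{eq:rare}
\Pr[p_{V_i}<16^{-S}\text{ for some }i]\le2S\,4^{-S}\le2^{-S}\le2^{-m}.
\end{equation}

\begin{lemma}\label{lem:sim}
Fix $\theta$, $u$, the owner's coins, and all blocks except $\alpha=(0,u)$ and $\beta=(1,u\oplus\theta)$. Give $f=h_\alpha$ to Alice and $g=h_\beta$ to Bob. There is a classical public-coin protocol with $O(S^5)$ bits of communication whose transcript specifies a run. For all $f,g$, it produces each quiet run with at least half of that run's true probability.
\end{lemma}

\begin{proof}
Both players follow the owner's program. The answer to an owner's query depends on at most one of $f$ and $g$, so one player can announce it. This is the only property of the owner's queries that we use.

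Suppose the owner sends $a$ to a provider with current view $v$. For $b\in\bits$, Alice knows $\xi_b=\phi^\beta_{vab}$ and Bob knows $\zeta_b=\phi^\alpha_{vab}-\phi^{\alpha\beta}_{vab}$. We have $\|\xi_b\|\le1$ and
\[
\xi_b+\zeta_b=\phi_{vab}-c_{vab},\qquad\text{where }c=c^{\theta,u}.
\]
Regard these as real vectors. The players draw a fresh public matrix $\Gamma$ with $D=8\gamma^{-3}$ rows and independent uniform entries $\pm D^{-1/2}$. For a fixed vector $y$, the quantity $\|\Gamma y\|^2$ has mean $\|y\|^2$ and variance at most $2\|y\|^4/D$ \cite{ams}. By Chebyshev's inequality, with probability at least $1-\gamma$, the matrix preserves the norms of all four vectors $\xi_b$ and $\xi_b+\zeta_b$ within a factor $1\pm\gamma$. Call such a matrix accurate.

Alice sends $\Gamma\xi_0$ and $\Gamma\xi_1$, with each coordinate truncated to $[-2,2]$ and rounded to within $\gamma4^{-S}/\sqrt D$. This takes $O(DS)=O(S^4)$ bits. Bob adds $\Gamma\zeta_b$ to the $b$th vector and computes the norm $\ell_b$ of the sum. He announces the reply $b$ with probability $\ell_b^2/(\ell_0^2+\ell_1^2)$, or arbitrarily if both norms vanish. The total communication is $O(S^5)$.

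Consider an exchange $vab$ of a quiet run. Since \eqref{eq:score} fails for $x=\theta$,
\[
\|c_{vab}\|\le\gamma\|\phi_{vab}\|,\qquad \|c_{va0}\|^2+\|c_{va1}\|^2\le\gamma^2\|\phi_v\|^2 .
\]
If $\Gamma$ is accurate, no coordinate is truncated. Each rounding error then has norm at most $\gamma4^{-S}\le\gamma\|\phi_{vab}\|\le\gamma\|\phi_v\|$, and so
\begin{align*}
\ell_b&\ge\big((1-\gamma)^2-\gamma\big)\|\phi_{vab}\|\ge(1-3\gamma)\|\phi_{vab}\|,\\
\sqrt{\ell_0^2+\ell_1^2}&\le\big((1+\gamma)^2+\sqrt2\,\gamma\big)\|\phi_v\|\le(1+4\gamma)\|\phi_v\| .
\end{align*}
Bob therefore announces $b$ with probability at least
\[
(1-\gamma)\Big(\frac{1-3\gamma}{1+4\gamma}\Big)^2\frac{p_{vab}}{p_v}\ \ge\ (1-15\gamma)\frac{p_{vab}}{p_v}.
\]
The true probability of the run is the product of the ratios $p_{vab}/p_v$ over its exchanges. The lemma follows because $(1-15\gamma)^S\ge1/2$.
\end{proof}

\subsection{Theft of the generator}

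It remains to show that two classical players almost never find a witness.

\begin{lemma}\label{lem:comm}
Let Alice and Bob hold independent uniform blocks $f$ and $g$. If a public-coin protocol communicates at most $\sqrt{N/2}$ bits, and its transcript and coins determine $z$, then $\Ex\,W(f,g,z)\le2$.
\end{lemma}

\begin{proof}
Put $\rho=\sqrt{2/N}\le1$ and fix the coins. The protocol partitions the inputs into at most $2^{1/\rho}$ rectangles, with $z$ constant on each. For fixed $z$,
\[
Z_j^2=1+\rho^2\sum_{y<y'}\pm f(j,y)f(j,y')g(j,y)g(j,y').
\]
Different values of $j$ involve disjoint variables. Hence $W=\sum_J\omega_Jf_Jg_J$ with $|\omega_J|\le\rho^{|J|}$, where $J$ ranges over sets of positions and $f_J$ is the product of the entries of $f$ in $J$.

We use the hypercontractive inequality \cite{odonnell}: every real function $F$ on the Boolean cube satisfies $\sum_J\rho^{|J|}\widehat F(J)^2\le(\Ex|F|^{1+\rho})^{2/(1+\rho)}$ for $0\le\rho\le1$. Let $F$ and $G$ be the indicators of the two sides of a rectangle of measure $\mu$. By Cauchy--Schwarz and hypercontractivity,
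\[
\Ex[F(f)G(g)W]=\sum_J\omega_J\widehat F(J)\widehat G(J)\le\mu^{1/(1+\rho)}.
\]
The measures of the rectangles sum to $1$. By concavity, these bounds sum to at most $(2^{1/\rho})^{\rho/(1+\rho)}\le2$.
\end{proof}

\noindent\textit{Proof of Theorem~\ref{thm:gen}.}
Choose $\kappa$ so that the protocol of Lemma~\ref{lem:sim} uses at most $\sqrt{N/2}$ bits. Fix $\theta$ and $u$, and let $z$ be the owner's output, taken to be a fixed string if the owner aborts. By Lemma~\ref{lem:comm} and Markov's inequality, $(u,z)$ is a witness in the simulated run with probability at most $2\cdot4^{-m}$. By Lemma~\ref{lem:sim}, averaged over the owner's coins and the other blocks,
\[
\Pr[\text{the real run is quiet and $(u,z)$ is a witness}]\le4\cdot4^{-m}.
\]
Summing over $u$ and adding \eqref{eq:rare} gives the probability bound in (a). Lemma~\ref{lem:list} gives the list size.

By (a), some list contains $\theta$ with probability at least $\sigma-5\cdot2^{-m}$. A random $I$ includes any given provider with probability $d/k$. So $\cL_I=\bigcup_{i\in I}\cL_i$ contains $\theta$ with probability at least $(d/k)\sigma-5\cdot2^{-m}$. It contains the independent copy $\theta'$ with probability at most $d\Lambda2^{-m}$. For fixed $h$ the set $\cL_I$ is a function of $V_I$, which proves (b).

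Finally, Lemma~\ref{lem:list} gives $\Lambda\sum_i\Ex\,q_i(\theta)\ge\sum_i\Pr[\theta\in\cL_i]\ge\sigma-5\cdot2^{-m}$. The largest term gives (c). \hfill$\square$

\subsection{Theft of the classifier}

For the classifier, all parties may query both $h$ and $R$, and the owner outputs a sign. Its \emph{advantage} is the probability of outputting $\lambda(\theta)$ minus the probability of outputting $-\lambda(\theta)$.

\begin{theorem}\label{thm:class}
If a deployment with $S\le\kappa N^{1/10}$ has advantage $\sigma$ for uniform $\theta,h,\lambda$, then
\[
\Ex_{h,\lambda}\min\Big\{1,\sum_i\delta_i\Big\}\ \ge\ \sigma-(QN)^{O(1)}\,2^{-m/3}.
\]
\end{theorem}

\begin{proof}
We first show that the owner rarely queries a witness for $\theta$ unless $\theta$ is listed. Fix $\lambda$. A provider can simulate a query to $R$ exactly with $4LN$ queries to $h$, by reading two blocks coherently, applying the sign and uncomputing. Define the lists $\cL_i$ for these simulated programs. By Lemma~\ref{lem:list}, their expected size is $(QN)^{O(1)}$.

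For $r\le S$, consider a modified owner who answers its own queries $R(\theta,\cdot,\cdot)$ by $1$ and stops at step $r$. If that step is a query $R(\theta,u,z)$, it outputs $z$. It agrees with the real owner until the first query of a witness for $\theta$. Its remaining queries $R(x,u',\cdot)$ have $x\ne\theta$ and depend only on the blocks $(0,u')$ and $(1,u'\oplus x)$. For any $u$, these include at most one of $(0,u)$ and $(1,u\oplus\theta)$. So Lemma~\ref{lem:sim}, and with it Theorem~\ref{thm:gen}(a), applies to the modified owner. Lists only grow with the view, so summing over $r$ gives
\begin{equation}\label{eq:ticket}
\Pr\Big[\text{the owner queries $R(\theta,u,z)$ at a witness, and }\theta\notin\textstyle\bigcup_i\cL_i\Big]\le5S\,2^{-m}.
\end{equation}

Next we account for information about $\lambda(\theta)$ carried by the replies. Return to the original programs, with $O$ in \eqref{eq:process} now querying $(h,R)$. Let the superscript $[x]$ mean that provider $i$ uses the oracle with $\lambda(x)$ negated. Different values of $x$ change disjoint sets of addresses, so $\sum_x\|(O^{[x]}-O)\Phi_t\|^2\le4$. By the triangle inequality, $(\sum_x\|\Phi_t^{[x]}-\Phi_t\|^2)^{1/2}$ grows by at most $2$ per query and never exceeds $2Q$. Put $\eta=2^{-m/3}$ and
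\[
\cM_i=\big\{x:\ \|\phi^{[x]}_{V_i}-\phi_{V_i}\|>\eta\|\phi_{V_i}\|\big\}.
\]
Since $\Pr[V_i=v]\le w(v)p_v$, summing over the lengths of $v$ gives $\Ex|\cM_i|\le4SQ^2\eta^{-2}$.

Let $B$ be the event that $\theta\in\bigcup_i(\cL_i\cup\cM_i)$ or that the owner queries $R(\theta,u,z)$ at a witness. Take a run outside $B$ and negate $\lambda(\theta)$. The answers to the owner's queries do not change, and each $p_{V_i}$ is multiplied by at least $(1-\eta)^2$. The same run thus occurs with at least $1-2k\eta$ times its former probability, and a correct output becomes wrong. Negating $\lambda(\theta)$ preserves the distribution of $\lambda$. Hence $\Pr[\text{wrong}]\ge\Pr[\text{correct}]-\Pr[B]-2k\eta$, that is, $\sigma\le\Pr[B]+2k\eta$.

For fixed $h$ and $\lambda$, comparison with the independent copy $\theta'$ gives
\[
\Pr[\theta\in\cL_i\cup\cM_i]\le\delta_i+2^{-m}\,\Ex|\cL_i\cup\cM_i|\le\delta_i+(QN)^{O(1)}2^{-m/3}.
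\]
Take a union bound over $i$, cap it at $1$, average over $h$ and $\lambda$, and add \eqref{eq:ticket}. This bounds $\Pr[B]$ as required.
\end{proof}

\section{Countermeasures against the Attack Models}

Two simple defenses show that the bounds are tight and that entanglement is the missing resource.

\subsection{Random Routing}\label{sec:route}

The owner sends $\theta$ to one uniformly chosen provider, who runs the model. A coalition $I$ of size $d$ sees nothing with probability $1-d/k$, so $\delta_I\le d/k$. This matches Theorem~\ref{thm:gen}(b) for every $d$ at once. Using this scheme with probability $\sigma$, and guessing otherwise, matches Theorems~\ref{thm:gen}(b) and~\ref{thm:class} for every $\sigma\in[0,1]$, up to their error terms. Random choice of a backend was proposed in \cite{hvip} for a different purpose, the perturbation of outputs.

\subsection{Entanglement-Assisted Partitioning}

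We now let the providers start with a shared state, independent of $\theta$ and the oracle.

\begin{theorem}\label{thm:ent}
(a) Two providers sharing $7mn$ EPR pairs let a classical owner sample exactly from $G_\theta$ in one round, with $L$ queries each. Neither provider learns anything about $\theta$, even if it deviates.

(b) If the providers share any state on $e$ qubits in total, Theorem~\ref{thm:gen}(b) holds with the error term $(d\Lambda+5)2^{e-m}$.
\end{theorem}

\begin{proof}
(a) The owner sends a uniform $u$ to the first provider and $u\oplus\theta$ to the second. For each $j$, they run the circuit of \cite{bct} on $n$ pairs. The first applies the phases $h_{0,u}(j,\cdot)$ and the second applies $h_{1,u\oplus\theta}(j,\cdot)$. Both measure in the Hadamard basis and return the outcomes $z_j'$ and $z_j''$. The amplitude of these outcomes is $Z_j/N$, evaluated at $z_j=z_j'\oplus z_j''$. Each $z_j$ arises from $N$ pairs of outcomes, so it has probability $Z_j^2/N$, as in $G_\theta$. Each provider receives only a uniform string, and its reduced state does not depend on the other's actions.

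(b) The shared density matrix is at most $2^e$ times the maximally mixed state, in the semidefinite order. So every run is at most $2^e$ times as likely as it is in the deployment that starts from the maximally mixed state. That deployment is unentangled. Use its lists in the original deployment. Their expected size is at most $2^e\Lambda$, and the event in Theorem~\ref{thm:gen}(a) has probability at most $5\cdot2^{e-m}$. The proof of Theorem~\ref{thm:gen}(b) now applies.
\end{proof}

Take $n=\lceil\log_2^2m\rceil$, so that every polynomial-cost deployment has $S\le\kappa N^{1/10}$ for large $m$. Constant $\sigma$ and negligible leakage then require $e\ge m-O(\log m)$, while $e=O(m\log^2m)$ suffices. The classifier gives the corresponding separation for languages.

\begin{corollary}\label{cor:oracle}
There are a classical oracle and a language in BQP relative to it with the following properties. A polynomial-time classical client can decide the language with bounded error and perfect blindness using two entangled polynomial-time providers. For any constants $\sigma_1<\sigma_0$, no uniform polynomial-time protocol with polynomially many unentangled providers has advantage at least $\sigma_0$ and $\sum_i\delta_i\le\sigma_1$ at all large input lengths.
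\end{corollary}

\begin{proof}
Draw $(h,R)$ independently for each length $m$, with $n=\lceil\sqrt m\,\rceil$. The language is $\{x:\lambda(x)=-1\}$. For fixed $\theta$, different latent vectors use disjoint blocks. Their $2^m$ probabilities of missing a witness are thus independent, with mean at most $2^{-m}$ by \eqref{eq:complete}. By Hoeffding's inequality, their average exceeds $1/3$ with probability $\exp(-\Omega(2^m))$. A union bound over $\theta$ and the Borel--Cantelli lemma show that, almost surely, the classifier has error at most $1/3$ on all but finitely many inputs. These can be hardwired, so the language is in BQP. To delegate it, the client obtains $(u,z)$ as in Theorem~\ref{thm:ent}(a) and queries $R(\theta,u,z)$ itself.

Fix a clocked protocol and rational $\sigma_1<\sigma_0$, and let $0<3\varepsilon<\sigma_0-\sigma_1$. Suppose that the protocol meets both conditions for all $m\ge m_0$ on a set of oracles of positive measure. By L\'evy's zero--one law, we can fix the oracle at finitely many lengths so that this set has conditional measure at least $1-\varepsilon$. At every larger length $m\ge m_0$, the average advantage is then at least $\sigma_0-2\varepsilon$, while $\Ex\min\{1,\sum_i\delta_i\}\le\sigma_1+\varepsilon$. For large $m$ this contradicts Theorem~\ref{thm:class}, whose hypothesis holds and whose error term tends to zero. There are countably many choices of protocol, constants and $m_0$, so almost every oracle has the stated properties.
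\end{proof}

\section{Designing Secure Partitioned QML Systems}

The results bear on two decisions that a model owner has to make.

\subsection{Identifying What Partitioning Can Promise}

Our bounds concern methods meant to work for every model. A black-box method of this kind needs about $1/\delta$ unentangled providers to reach leakage $\delta$, and further rounds, decoys or optimization of the partition do not help. A claim of lower leakage must rest on special structure of the model. The bounds do not show that any particular model, such as the small classifiers studied in \cite{qumos}, can be stolen.

\subsection{Choosing a Stronger Defense}

Negligible leakage requires leaving the setting of Theorem~\ref{thm:gen}. One option is entanglement, in the amount given by Theorem~\ref{thm:ent}. Another is to use the gates of the backbone, when it has a small circuit. Homomorphic encryption does this, and gives a classical client computational privacy under the learning-with-errors assumption \cite{mahadev}. Theorem~\ref{thm:gen}(c) shows that such access matters: with black-box calls alone, even computational privacy fails, whatever cryptography is added. A third option is superpolynomial cost, since an owner who reads two whole blocks with $2LN$ queries needs no provider.

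\section{Future Directions in Secure Model Partitioning}

Without an oracle, the existence of statistically blind protocols with unentangled providers remains open. An unconditional negative answer for BQP would imply $\mathrm{BPP}\ne\mathrm{BQP}$, and Corollary~\ref{cor:oracle} shows that a positive answer cannot relativize. It would also be useful to know whether an efficient attack can reach the probability $1/k$ attained by the passive list, which we do not know how to compute efficiently.

For defenses, the exact entanglement cost is open within a polylogarithmic factor. A further goal is to identify model families that are hard to simulate classically and yet have enough structure to be hidden from unentangled providers.

\begin{thebibliography}{99}
\bibitem{survey} A. Ghosh, S. Kundu, and S. Ghosh, ``Adversarial threats in quantum machine learning: A survey of attacks and defenses,'' arXiv:2506.21842, 2025.
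\bibitem{qumos} Z. Wang, J. Li, Z. Hu, B. Gage, E. Iwasawa, and W. Jiang, ``QuMoS: A framework for preserving security of quantum machine learning model,'' arXiv:2304.11511, 2023.
\bibitem{hvip} S. Kundu, D. Kundu, and S. Ghosh, ``Evaluating efficacy of model stealing attacks and defenses on quantum neural networks,'' in \emph{Proc. GLSVLSI}, 2024.
\bibitem{postcut} S. Punch, K. Guha, and U. Roedig, ``Post-cut metadata inference attacks on quantum circuit cutting pipelines,'' arXiv:2604.10592, 2026.
\bibitem{bfk} A. Broadbent, J. Fitzsimons, and E. Kashefi, ``Universal blind quantum computation,'' in \emph{Proc. FOCS}, 2009.
\bibitem{ruv} B. W. Reichardt, F. Unger, and U. Vazirani, ``Classical command of quantum systems,'' \emph{Nature}, vol. 496, 2013.
\bibitem{afk} M. Abadi, J. Feigenbaum, and J. Kilian, ``On hiding information from an oracle,'' \emph{J. Comput. Syst. Sci.}, vol. 39, 1989.
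\bibitem{acgk} S. Aaronson, A. Cojocaru, A. Gheorghiu, and E. Kashefi, ``Complexity-theoretic limitations on blind delegated quantum computation,'' in \emph{Proc. ICALP}, 2019, arXiv:1704.08482.
\bibitem{aik} S. Aaronson, D. Ingram, and W. Kretschmer, ``The acrobatics of BQP,'' in \emph{Proc. CCC}, 2022, arXiv:2111.10409.
\bibitem{knvy} F. Kitagawa, R. Nishimaki, \'A. Vill\'anyi, and T. Yamakawa, ``Towards the impossibility of imperfectly complete key agreement in the QROM,'' arXiv:2608.17610, 2026.
\bibitem{sano} Y. Sano, ``Equivalence of single-server and multiple-servers blind quantum computation protocols,'' arXiv:2106.05547, 2021.
\bibitem{fitz} J. F. Fitzsimons, ``Private quantum computation: An introduction to blind quantum computing and related protocols,'' \emph{npj Quantum Inf.}, vol. 3, art. 23, 2017.
\bibitem{bf} D. Beaver and J. Feigenbaum, ``Hiding instances in multioracle queries,'' in \emph{Proc. STACS}, 1990.
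\bibitem{bbbv} C. H. Bennett, E. Bernstein, G. Brassard, and U. Vazirani, ``Strengths and weaknesses of quantum computing,'' \emph{SIAM J. Comput.}, vol. 26, 1997.
\bibitem{unruh} D. Unruh, ``Revocable quantum timed-release encryption,'' \emph{J. ACM}, vol. 62, 2015.
\bibitem{ams} N. Alon, Y. Matias, and M. Szegedy, ``The space complexity of approximating the frequency moments,'' \emph{J. Comput. Syst. Sci.}, vol. 58, 1999.
\bibitem{bct} G. Brassard, R. Cleve, and A. Tapp, ``Cost of exactly simulating quantum entanglement with classical communication,'' \emph{Phys. Rev. Lett.}, vol. 83, 1999.
\bibitem{montanaro} A. Montanaro, ``Quantum states cannot be transmitted efficiently classically,'' arXiv:1612.06546, 2016.
\bibitem{aaronson} S. Aaronson, ``BQP and the polynomial hierarchy,'' in \emph{Proc. STOC}, 2010.
\bibitem{grt} U. Girish, R. Raz, and A. Tal, ``Quantum versus randomized communication complexity, with efficient players,'' arXiv:1911.02218, 2019.
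\bibitem{grz} U. Girish, R. Raz, and W. Zhan, ``Lower bounds for XOR of forrelations,'' arXiv:2007.03631, 2020.
\bibitem{aw} S. Aaronson and A. Wigderson, ``Algebrization: A new barrier in complexity theory,'' \emph{ACM Trans. Comput. Theory}, vol. 1, 2009.
\bibitem{odonnell} R. O'Donnell, \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014, ch. 9.
\bibitem{mahadev} U. Mahadev, ``Classical homomorphic encryption for quantum circuits,'' in \emph{Proc. FOCS}, 2018.
\end{thebibliography}

\end{document}
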